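\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\menge}[2]{\big\{#1 \mid #2\big\}}
\newcommand{\To}{\rightrightarrows}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\RX}{\left]-\infty,+\infty\right]}
\newcommand{\gra}{\operatorname{gra}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

\title{\sffamily One half-space shows that operators of\\
Fitzpatrick-Phelps type are of dense type}
\author{Claude}
\date{Autonomous unpublished manuscript}
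\maketitle

\begin{abstract}\noindent
Bauschke, Borwein, Wang and Yao proved that a maximally monotone
operator of type (FP) on a real Banach space is of type (NI), and hence
of dense type. We prove their theorem in a few lines from the
definitions, by applying property (FP) once, to a half-space. We also
include a short proof of the known passage from type (NI) to dense type.
\end{abstract}

\noindent{\bfseries 2020 Mathematics Subject Classification:}\\
Primary 47H05; Secondary 46B10, 47N10.

\noindent{\bfseries Keywords:} Half-space, maximally monotone operator,
operator of type (D), operator of type (FP), operator of type (NI).

\section{Introduction}

In this note $X$ is a real Banach space with dual $X^*$ and closed unit
ball $B_X$. We regard $X$ as a subspace of $X^{**}$ and write
$\scal{\cdot}{\cdot}$ for the pairing on $X^{**}\times X^*$. An operator
$A\colon X\To X^*$ has \emph{graph}
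$\gra A=\menge{(a,a^*)}{a^*\in Aa}$ and \emph{range} $\ran A=A(X)$.
A pair $(x,x^*)$ is \emph{monotonically related} to a set
$G\subseteq X\times X^*$ if
\[
\scal{a-x}{a^*-x^*}\geq 0,\quad\forall (a,a^*)\in G.
\]
The operator $A$ is \emph{maximally monotone} if the pairs in
$X\times X^*$ that are monotonically related to $\gra A$ are exactly the
elements of $\gra A$. In particular, $\gra A$ is then nonempty.

We are concerned with three classes of such operators.

\begin{definition}\label{d:types}
Suppose that $A\colon X\To X^*$ is maximally monotone.
\begin{enumerate}
\item $A$ is \emph{of dense type}, or \emph{of type (D)} (Gossez
\cite{Gossez}), if each pair in $X^{**}\times X^*$ that is monotonically
related to $\gra A$ is the weak*$\times$norm limit of a bounded net in
$\gra A$.
\item $A$ is \emph{of type (NI)} (Simons \cite{SiNI}) if
\[
\inf_{(a,a^*)\in\gra A}\scal{a-x^{**}}{a^*-x^*}\leq 0,
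\quad\forall (x^{**},x^*)\in X^{**}\times X^*.
\]
\item $A$ is \emph{of type (FP)} (Fitzpatrick and Phelps \cite{FP}) if
every open convex set $U\subseteq X^*$ that meets $\ran A$ has this
property: each pair in $X\times U$ that is monotonically related to
$\gra A\cap(X\times U)$ lies in $\gra A$.
\end{enumerate}
\end{definition}

Simons showed that (D) implies (FP) and asked about the converse
\cite[Theorem~17 and Problem~18]{SiFive}. Bauschke, Borwein, Wang and
Yao settled the question with the following result
\cite[Theorem~3.1]{BBWY}:
\begin{quote}
\emph{Type (FP) implies type (NI).}
\end{quote}
Type (D) then follows from a theorem of Marques Alves and Svaiter
\cite{MS10}. The result is surveyed in \cite[Section~3.2]{BY}. Simons
later gave a proof by contradiction, in which (FP) is applied to an
auxiliary operator \cite[Theorem~10.3]{SiQD}. (We have seen only parts
of that proof, and cannot rule out overlap in individual steps.)

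The proof in \cite{BBWY} translates the graph and distinguishes three
cases. It uses Fitzpatrick's inequality, approximates $x^{**}$ by a
bounded net in $X$ through Goldstine's theorem, applies (FP) to each
member of the net on a thin tube around a segment, and passes to two
successive limits.

Our proof, given in Theorem~\ref{t:main}, keeps from \cite{BBWY} the idea
of replacing $x^{**}$ by a point $x\in X$ to which (FP) applies. The
simplification is that $x$ need not be close to $x^{**}$. The error
caused by the replacement is $\scal{x-x^{**}}{a^*-x^*}$, which is affine
in $a^*$. The set on which this error is less than $\varepsilon$ is
therefore open and convex, and we take it as $U$. One scalar equation
for $x$ ensures that $U$ meets $\ran A$. None of the tools just listed
is then needed.

Section~\ref{s:aux} collects the known results that we use for the
corollary. Section~\ref{s:main} contains the main theorem, whose proof
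is independent of the other sections, and the equivalence of the three
types. In Section~\ref{s:dense} we reprove the theorem of Marques Alves
and Svaiter, so that the whole implication from (FP) to (D) rests only
on textbook functional analysis.

\section{Auxiliary results}\label{s:aux}

The first two facts are classical and are used only in
Section~\ref{s:dense}. The second is the geometric form of Fenchel
duality.

\begin{fact}[Goldstine]\label{f:gold}
\emph{(See \cite[Theorem~2.6.26]{Megg}.)}
The ball $B_X$ is weak* dense in $B_{X^{**}}$.
\end{fact}

\begin{fact}[Sandwich theorem]\label{f:sand}
\emph{(See \cite[Theorem~1.12]{Brezis}.)}
Let $Z$ be a normed space, let $g\colon Z\to\RX$ be proper and convex,
and let $h\colon Z\to\RR$ be continuous and concave, with $h\leq g$.
Then $h\leq\ell\leq g$ for some continuous affine function $\ell$.
\end{fact}

The next two facts relate the types in Definition~\ref{d:types}.

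\begin{fact}[Marques Alves and Svaiter]\label{f:MS}
\emph{(See \cite[Theorem~4.4]{MS10}, or Section~\ref{s:dense} below.)}
For maximally monotone operators, type (NI) implies type (D).
\end{fact}

\begin{fact}[Simons]\label{f:Si}
\emph{(See \cite[Theorem~17]{SiFive}.)}
For maximally monotone operators, type (D) implies type (FP).
\end{fact}

Fact~\ref{f:Si} serves only to close the cycle of implications in
Corollary~\ref{c:equiv}. It plays no part in proving that (FP) implies
(NI) and (D).

\section{Main result}\label{s:main}

\begin{theorem}[Bauschke, Borwein, Wang and Yao]\label{t:main}
A maximally monotone operator $A\colon X\To X^*$ of type (FP) is of type
(NI).
\end{theorem}

\begin{proof}
Let $(x^{**},x^*)\in X^{**}\times X^*$ and $\varepsilon>0$. Take
$b^*\in\ran A$ and choose $x\in X$ with
$\scal{x}{b^*-x^*}=\scal{x^{**}}{b^*-x^*}$. This is possible because the
functional $b^*-x^*$ is either zero or maps $X$ onto $\RR$. The set
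\[
U=\menge{y^*\in X^*}{\scal{x-x^{**}}{y^*-x^*}<\varepsilon}
\]
is open and convex, and it contains $x^*$ and $b^*$. By (FP), the pair
$(x,x^*)$ either lies in $\gra A$ or is not monotonically related to
$\gra A\cap(X\times U)$. Either way, some $(a,a^*)\in\gra A$ with
$a^*\in U$ satisfies $\scal{a-x}{a^*-x^*}\leq0$; in the first case take
$(x,x^*)$ itself. Hence
\[
\scal{a-x^{**}}{a^*-x^*}
=\scal{a-x}{a^*-x^*}+\scal{x-x^{**}}{a^*-x^*}<\varepsilon.\qedhere
\]
\end{proof}

This gives the equivalences of \cite{BBWY}, together with a fourth
condition.

\begin{corollary}\label{c:equiv}
For a maximally monotone operator $A\colon X\To X^*$, these conditions
are equivalent.
\begin{enumerate}
\item $A$ is of type (D).
\item $A$ is of type (NI).
\item $A$ is of type (FP).
\item The property in Definition~\ref{d:types}\textup{(iii)} holds for
every open half-space $U\subseteq X^*$ that meets $\ran A$.
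\end{enumerate}
\end{corollary}

\begin{proof}
Clearly (iii) implies (iv). The set $U$ in the proof of
Theorem~\ref{t:main} is an open half-space or all of $X^*$, and for
$U=X^*$ the required property is maximality. So that proof shows that
(iv) implies (ii). Finally, (ii) implies (i) by Fact~\ref{f:MS}, and (i)
implies (iii) by Fact~\ref{f:Si}.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{t:main} uses neither the completeness of $X$
nor the monotonicity of $A$. It derives the inequality in
Definition~\ref{d:types}(ii) for any operator with nonempty graph, on
any normed space, that has the property in
Definition~\ref{d:types}(iii).
\end{remark}

\section{From type (NI) to dense type}\label{s:dense}

We now prove Fact~\ref{f:MS}. The ingredients are known. Combining
Fenchel duality with an iteration is the method of Marques Alves and
Svaiter \cite{MS08} and of Voisei and Z\u{a}linescu \cite{VZ}. Adding
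$f(y)+f^*(-y^*)$ to a Fitzpatrick function is a device used in
\cite{Bor}. The function $R$ below appears, for weakly compact $K$, in
Simons's ``fuzzy'' criteria for quasidensity \cite{SiQD}. Allowing any
bounded convex $K$ lets a single lemma supply both the approximation of
$x^{**}$ and the iteration.

Let $A$ be maximally monotone of type (NI). On $X^{**}\times X^*$
consider Fitzpatrick's function \cite{Fitz} and its excess over the
pairing:
\begin{align*}
F(x^{**},x^*)&=\sup_{(a,a^*)\in\gra A}
\big(\scal{a}{x^*}+\scal{x^{**}}{a^*}-\scal{a}{a^*}\big),\\
H(x^{**},x^*)&=F(x^{**},x^*)-\scal{x^{**}}{x^*}
=-\inf_{(a,a^*)\in\gra A}\scal{a-x^{**}}{a^*-x^*}.
\end{align*}
The function $F$ is convex, and $H$ is norm lower semicontinuous. Type
(NI) says that $H\geq0$. Thus $H$ vanishes exactly at the pairs that are
monotonically related to $\gra A$, and its zero set in $X\times X^*$ is
$\gra A$. We give $X\times X^*$ the norm $(\|y\|^2+\|y^*\|^2)^{1/2}$.

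\begin{lemma}\label{l:step}
Suppose that $H(x^{**},x^*)<+\infty$ and that $x^{**}$ lies in the weak*
closure of a bounded convex set $K\subseteq X$. Then for each $\delta>0$
there is $(y,y^*)\in X\times X^*$ with
\[
H(y,y^*)<\delta\quad\text{and}\quad
\dist(y,K)^2+\|y^*-x^*\|^2<4\delta+4H(x^{**},x^*).
\]
\end{lemma}

\begin{proof}
Put $f(y)=\frac12\dist(y,K)^2-\scal{y}{x^*}$ for $y\in X$. Its Fenchel
conjugate is
$f^*(u^*)=\frac12\|u^*+x^*\|^2+\sup_{x\in K}\scal{x}{u^*+x^*}$, so both
$f$ and $f^*$ are finite, convex and continuous. The function
\begin{align*}
R(y,y^*)&=f(y)+f^*(-y^*)+\scal{y}{y^*}\\
&=\tfrac12\dist(y,K)^2+\tfrac12\|y^*-x^*\|^2
+\sup_{x\in K}\scal{y-x}{y^*-x^*}
\end{align*}
is nonnegative by the Fenchel-Young inequality.

We claim that $H+R<\delta$ at some point of $X\times X^*$. If not,
Fact~\ref{f:sand} gives $v^*\in X^*$, $v^{**}\in X^{**}$ and
$\gamma\in\RR$ such that, for all $(y,y^*)\in X\times X^*$,
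\[
\delta-f(y)-f^*(-y^*)\leq\scal{y}{v^*}+\scal{v^{**}}{y^*}-\gamma
\leq F(y,y^*).
\]
Since $F$ equals the pairing on $\gra A$, the right inequality gives
$F(v^{**},v^*)\leq\gamma$. In the left inequality, put $y^*=v^*$ and use
$\sup_{y}\big(\scal{y}{-v^*}-f(y)\big)=f^*(-v^*)$ to get
$\delta\leq\scal{v^{**}}{v^*}-\gamma$. Hence
$H(v^{**},v^*)\leq-\delta$, contrary to (NI).

Take $(y,y^*)$ as in the claim; then $H(y,y^*)<\delta$. At the midpoint
$m$ of $(y,y^*)$ and $(x^{**},x^*)$, the convexity of $F$ gives
\[
0\leq 4H(m)\leq 2H(y,y^*)+2H(x^{**},x^*)+\scal{y-x^{**}}{y^*-x^*}.
\]
The last term is at most $\sup_{x\in K}\scal{y-x}{y^*-x^*}$, because
$x^{**}$ is in the weak* closure of $K$. Therefore
\begin{align*}
\tfrac12\dist(y,K)^2+\tfrac12\|y^*-x^*\|^2
&\leq R(y,y^*)+2H(y,y^*)+2H(x^{**},x^*)\\
&<2\delta+2H(x^{**},x^*).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Fact~\ref{f:MS}]
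Let $(x^{**},x^*)$ be monotonically related to $\gra A$, so that
$H(x^{**},x^*)=0$. Let $V$ be a convex weak* neighbourhood of $x^{**}$,
let $0<\eta\leq1$, and set $\delta_n=4^{-n}\eta^2$. By
Fact~\ref{f:gold}, $x^{**}$ lies in the weak* closure of
$K=V\cap\|x^{**}\|B_X$. Lemma~\ref{l:step} gives $z_1\in X\times X^*$
with $H(z_1)<\delta_1$ and $\dist(z_1,K\times\{x^*\})<\eta$.

Given $z_n=(y_n,y_n^*)$ with $H(z_n)<\delta_n$, apply the lemma to the
pair $z_n$ and the set $\{y_n\}$. This yields $z_{n+1}\in X\times X^*$
with
\[
H(z_{n+1})<\delta_{n+1}\quad\text{and}\quad
\|z_{n+1}-z_n\|^2<4\delta_{n+1}+4\delta_n=5\cdot4^{-n}\eta^2.
\]
So $(z_n)$ converges to a pair $(a,a^*)$ within distance $3\eta$ of
$z_1$. Lower semicontinuity gives $H(a,a^*)=0$, that is,
$(a,a^*)\in\gra A$. Moreover,
\[
\dist\big(a,V\cap\|x^{**}\|B_X\big)<4\eta
\quad\text{and}\quad\|a^*-x^*\|<4\eta.
\]
Index these pairs by $(V,\eta)$, with $V$ shrinking and $\eta$
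decreasing. They form a bounded net in $\gra A$ that converges
weak*$\times$norm to $(x^{**},x^*)$.
\end{proof}

\end{document}
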